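\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pg}{\overline{P}_{g}}
\DeclareMathOperator{\ord}{ord}

\title{A short computation of the motivic Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gorsky's finite formula for the motivic Poincar\'e series of a plane curve singularity in terms of an embedded resolution. The proof starts from the definition of the series and does not use the resolution formula of Campillo, Delgado and Gusein-Zade. Every node of the total transform of the curve contributes the same quadratic factor, and the formula is obtained by expanding the product of these factors. Its finiteness follows from the existence of the conductor.
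\end{abstract}

\tableofcontents

\section{Introduction}

A. Campillo, F. Delgado and S. Gusein-Zade discovered (\cite{cdg}) that the Alexander polynomial of an algebraic link can be read off from the orders of functions along the branches of the curve. In \cite{cdg3} they introduced a motivic refinement of this construction.

Let $C=\cup_{\alpha=1}^{r}C_\alpha\subset(\CC^2,0)$ be a reduced curve germ. For $f\in\cO=\cO_{\CC^2,0}$ denote by $v_\alpha(f)$ the order of $f$ on the normalization of $C_\alpha$. The motivic Poincar\'e series is
$$P_g(t_1,\ldots,t_r)=\int_{\mathbb{P}\cO}t_1^{v_1}\cdots t_r^{v_r}\,d\mu .$$
Its coefficients are polynomials in $q=\LL^{-1}$, where $\LL$ is the class of the affine line.

\begin{definition} (\cite{gor})
The series $\Pg=P_g\cdot\prod_{\alpha=1}^{r}(1-qt_\alpha)$ is called the reduced motivic Poincar\'e series.
\end{definition}

In \cite{cdg3} the series $P_g$ was written as an infinite sum over strata attached to an embedded resolution. Through a sequence of eight lemmas, E. Gorsky transformed this sum into a finite formula for $\Pg$ (\cite[Theorem 3]{gor}). We prove his theorem directly, in three steps.

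\begin{enumerate}
\item[{\bf 1.}] {\bf Product formula.} Attach a variable $u_i$ to each exceptional component and the variable $t_\alpha$ to the strict transform of $C_\alpha$. Then (Theorem \ref{product})
$$\Pg=\Phi\left(\frac{\prod_{\rm nodes}(1-qa-qb+qab)}{\prod_i(1-u_i)(1-qu_i)}\right).$$
Here $a,b$ are the variables of the two components through a node of the total transform, and the linear map $\Phi$ sends each monomial in $u$ to an explicit monomial in $t$ and $q$.

\item[{\bf 2.}] {\bf Gorsky's formula.} It is obtained by expanding this product in $t$ and applying a shift rule for $\Phi$ (Theorem \ref{main}).

\item[{\bf 3.}] {\bf Finiteness.} The existence of the conductor shows at once that $\Pg$ is a polynomial. Different terms of Gorsky's formula carry different monomials in $t$, so only finitely many of them are non-zero.
\end{enumerate}

The first step replaces both the resolution formula of \cite{cdg3} and Lemmas 1--6 of \cite{gor}. It needs no symmetric powers, binomial sums or local intersection multiplicities at the nodes of the exceptional divisor. The third step replaces the divisibility computation in Lemma 7 of \cite{gor}. We assume only standard facts on blow-ups of surfaces and on the conductor of a curve, and state them where they are used.

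Section 2 contains the definitions and two preliminary lemmas. The product formula is proved in Section 3, and Gorsky's theorem in Section 4. Section 5 contains examples. The symmetry of $\Pg$ and its relation to the Heegaard-Floer homology are separate theorems of \cite{gor}, which we do not treat.

\medskip

Several ingredients come from earlier work. The idea of sorting functions by their behaviour along the exceptional divisor, and the use of the Hoskin--Deligne formula for the codimension, are from \cite{cdg3} (see also \cite{moy}). The vanishing used in Lemma \ref{lift} goes back to J. Lipman \cite{lip}. The identity of Lemma \ref{tree} is known in the theory of divisorial filtrations: see \cite{cdg3}, and the account of J. Nagy and A. N\'emethi \cite[Section 2]{nn}, who state it for the same spaces of sections. We include proofs of both lemmas. Once expanded, Theorem \ref{product} is equivalent to Lemmas 5 and 6 of \cite{gor}, and the regrouping of terms in the second step is Gorsky's. J. Moyano-Fern\'andez and W. Z\'u\~niga-Galindo \cite{mozu} obtained the rationality of the series from the semigroup of values and its conductor, and Lemma \ref{poly} follows this idea. Their description of the series is in terms of the semigroup rather than the resolution.

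\section{Poincar\'e series and the resolution}

\subsection{Motivic measure}

Let $V$ be a complex vector space, $\lambda:V\to\CC^N$ a linear surjection and $B\subset\CC^N$ a constructible set. One puts $\mu(\lambda^{-1}(B))=[B]\,q^N$, where $[B]$ is the class of $B$ in the Grothendieck ring of varieties. This measure is finitely additive, multiplicative on products, and preserved by taking preimages under linear surjections. If $V$ has codimension $c$ in a larger space, the measure of a subset of $V$ is multiplied by $q^c$ when it is computed there. All sets that we measure are Boolean combinations of subspaces of finite codimension, so their measures lie in the polynomial ring $\ZZ[q]$. For example, with the convention $t^\infty=0$,
\begin{equation}
\label{disc}
\int_{\tau\CC\{\tau\}}t^{\ord}\,d\mu=\sum_{b\ge1}(q^{b-1}-q^b)t^b=\frac{(1-q)t}{1-qt}.
\end{equation}

Let $K_0=\{1,\ldots,r\}$. For $K\subset K_0$ let $\one_K$ be its indicator vector and $t_K=\prod_{\alpha\in K}t_\alpha$. Let $h(v)$ be the codimension of $J_v=\{f\in\cO\mid v_\alpha(f)\ge v_\alpha\mbox{ for all }\alpha\}$. In the normalization of \cite{gor}, the definition of $P_g$ reads
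\begin{equation}
\label{def}
(1-q)P_g=\int_{\cO}t^{v(f)}d\mu=\sum_{v\ge0}t^v\sum_{K\subset K_0}(-1)^{|K|}q^{h(v+\one_K)}.
\end{equation}
The factor $1-q$ accounts for the projectivization, and the second equality is inclusion-exclusion.

\subsection{Polynomiality}

The local ring of $C$ has finite codimension in its normalization $\bigoplus_\alpha\CC\{\tau\}$, and it contains the conductor ideal $\bigoplus_\alpha\tau^{l_\alpha}\CC\{\tau\}$. Classically $l_\alpha=2\delta(C_\alpha)+\sum_{\beta\ne\alpha}C_\alpha\circ C_\beta$, but only the existence of these numbers matters below.

\begin{lemma}
\label{poly}
$\Pg$ belongs to $\ZZ[q,t_1,\ldots,t_r]$ and has degree at most $l_\alpha$ in $t_\alpha$.
\end{lemma}

\begin{proof}
If $v_\alpha\ge l_\alpha$, some function has order exactly $v_\alpha$ on $C_\alpha$ and vanishes on the other branches. Hence $h(v+\one_{\{\alpha\}})=h(v)+1$ for all such $v$. By (\ref{def}), the coefficients of $P_g$ lie in $\ZZ[q]$, and for $v_\alpha\ge l_\alpha$ the coefficient at $t_\alpha t^v$ is $q$ times the one at $t^v$. Thus $(1-qt_\alpha)P_g$ has degree at most $l_\alpha$ in $t_\alpha$.
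\end{proof}

\subsection{Line bundles on the resolution}

Let $\pi:(X,D)\to(\CC^2,0)$ be an embedded resolution of $C$ by $s\ge1$ point blow-ups. The divisor $D=\cup_{i=1}^sE_i$ is a tree of projective lines. Let $I_0$ be the set of pairs $i<j$ such that $E_i$ meets $E_j$, and let $A=(E_i\circ E_j)$. The matrix $M=(m_{ij})=-A^{-1}$ has positive integer entries. The strict transform $\widetilde C_\alpha$ meets $D$ transversally at a point $x_\alpha\in E_{i(\alpha)}$. For $K\subset K_0$ we write
$$\widetilde C_K=\cup_{\alpha\in K}\widetilde C_\alpha,\qquad K\cap E_i=\{\alpha\in K\mid i(\alpha)=i\},\qquad k_i=|K_0\cap E_i|.$$

For $n\in\ZZ^s$ put
$$|n|=\sum_i n_i,\qquad W_n=\sum_i(Mn)_iE_i,\qquad t^{Mn}=\prod_\alpha t_\alpha^{(Mn)_{i(\alpha)}}.$$
The line bundle $\cL_n=\cO_X(-W_n)$ has degree $n_i$ on $E_i$. Recall that a line bundle on $X$, or on a connected union of the $E_i$, is determined by its degrees.

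Let $\kappa$ be the canonical divisor of $X$, and let $\chi_i$ be $2$ minus the number of neighbours of $E_i$ in $D$. By adjunction $E_i\circ(E_i+\kappa)=-2$, so $E_i\circ(D+\kappa)=-\chi_i$ and
$$Q(n):=-\frac12W_n\circ(W_n+\kappa)=\frac12\Big(\sum_{i,j}m_{ij}n_in_j+\sum_{i,j}m_{ij}n_i\chi_j-|n|\Big).$$
This is the exponent written as $F(n)-\sum n_i$ in \cite{gor}.

We regard $X$ as a germ along $D$. Since $\pi$ is a composition of point blow-ups, $H^0(\cO_X)=\cO$, $H^1(\cO_X)=0$, and $H^2$ of every coherent sheaf vanishes. For $n\ge0$ the Riemann--Roch theorem gives $\chi(\cO_{W_n})=Q(n)$. See \cite{bhpv} for these facts.

\begin{lemma}
\label{lift}
Let $n\ge0$.

a) The subspace $H^0(X,\cL_n)\subset\cO$ has codimension $Q(n)$.

b) If $|K\cap E_i|\le n_i$ for all $i$, then the restriction map $H^0(X,\cL_n)\to H^0(D\cup\widetilde C_K,\cL_n)$ is surjective.
\end{lemma}

\begin{proof}
We have $H^1(\cF)=0$ for $\cF=\cO_X$, and also for $\cF=\cO_X(-D)$, because $H^0(\cO_D)$ consists of constants. A line bundle $\cL$ with non-negative degrees is isomorphic to $\cO_X(\Gamma)$, where $\Gamma$ is a disjoint union of discs transversal to $D$. A line bundle on a disc has no $H^1$, so the sequence $0\to\cF\to\cF(\Gamma)\to\cF(\Gamma)|_\Gamma\to0$ gives
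$$H^1(\cL)=H^1(\cL(-D))=0.$$
The first vanishing for $\cL=\cL_n$ and the sequence $0\to\cL_n\to\cO_X\to\cO_{W_n}\to0$ show that the codimension in (a) equals $\chi(\cO_{W_n})$. The second vanishing for $\cL=\cL_n(-\widetilde C_K)$ gives (b).
\end{proof}

\section{Product formula}

\subsection{Gluing at a node}

Put
\begin{equation}
\label{e}
e(a,b)=q(1-q)ab+(1-qa)(1-qb)=1-qa-qb+qab.
\end{equation}
The two summands in the middle will correspond to the sections which do and do not vanish at a node.

Let $T$ be a connected union of components of $D$. Consider the line bundle on $T$ with degrees $n=(n_i)_{E_i\subset T}$, and let $U_n(T)$ be the set of its sections which vanish identically on no component. This set is empty unless $n\ge0$. For $n\ge0$ the space of all sections has dimension $|n|+1$, as one sees by attaching the components one at a time. Define
$$Z_T=\sum_{n\ge 0}\mu(U_n(T))\,u^n=\sum_{n\ge 0}[U_n(T)]\,q^{|n|+1}u^n.$$

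If $S$ is a finite set of smooth points of $T$, the sections of a bundle $\cL$ vanishing on $S$ are the sections of $\cL(-S)$. Hence imposing this vanishing multiplies the series $Z_T$ by $\prod_i(qu_i)^{|S\cap E_i|}$. Inclusion-exclusion gives the following rule.

\begin{itemize}
\item[$(*)$] {\it Requiring the sections to vanish at a given smooth point of $T$ on $E_i$ multiplies $Z_T$ by $qu_i$. Requiring them not to vanish there multiplies it by $1-qu_i$. For conditions at distinct points these factors multiply.}
\end{itemize}

\begin{lemma}
\label{tree}
$$Z_D=(1-q)\,\frac{\prod_{(i,j)\in I_0}e(u_i,u_j)}{\prod_i(1-u_i)(1-qu_i)}.$$
\end{lemma}

\begin{proof}
For one component,
$$Z_{E_i}=\sum_{n\ge0}(1-q^{n+1})u_i^n=\frac{1-q}{(1-u_i)(1-qu_i)}.$$
Cut a larger tree $T$ at a node $x=E_i\cap E_j$ into two trees $T'$ and $T''$. A section on $T$ is a pair of sections on $T'$ and $T''$ with equal values at $x$. Either both values are zero or both are non-zero. Any pair with non-zero values is made to agree at $x$ by a unique rescaling of its second member. Therefore $(*)$ gives
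$$Z_T=q^{-1}Z_{T'}Z_{T''}\left(qu_i\cdot qu_j+\frac{(1-qu_i)(1-qu_j)}{\LL-1}\right)=Z_{T'}Z_{T''}\,\frac{e(u_i,u_j)}{1-q},$$
where $q^{-1}$ comes from $|n|+1=(|n'|+1)+(|n''|+1)-1$. The lemma follows by induction on the number of components.
\end{proof}

\subsection{Adding the branches}

We expand all rational functions at $u=0$, in the ring
$$R=\ZZ[q^{\pm1}][[u_1,\ldots,u_s]][u_1^{-1},\ldots,u_s^{-1}].$$

\begin{definition}
For a series in $R$ let
$$\Phi\Big(\sum_nc_nu^n\Big)=\sum_nc_n\,q^{Q(n)}t^{Mn}.$$
We extend $\Phi$ to $R[t_1,\ldots,t_r]$ by linearity over $\ZZ[t_1,\ldots,t_r]$.
\end{definition}

Since the entries of $M$ are positive, each monomial in $t$ receives only finitely many contributions.

\begin{theorem}
\label{product}
$$\Pg=\Phi\left(\frac{\prod_{(i,j)\in I_0}e(u_i,u_j)\ \prod_{\alpha}e(u_{i(\alpha)},t_\alpha)}{\prod_i(1-u_i)(1-qu_i)}\right).$$
\end{theorem}

\begin{proof}
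For a non-zero $f\in\cO$ there is a unique $n$ such that $f$ is a section of $\cL_n$ whose restriction $f|_D$ lies in $U_n(D)$. Namely, $W_n$ is the exceptional part of the divisor of $f\circ\pi$. Split $U_n(D)$ into the sets $U_{n,K}$, $K\subset K_0$, of sections which vanish at $x_\alpha$ exactly for $\alpha\in K$. We compute the contribution to (\ref{def}) of the functions with $f|_D\in U_{n,K}$. We may assume that $U_{n,K}$ is non-empty, so that $|K\cap E_i|\le n_i$ for all $i$.

Trivialize $\cL_n$ along $\widetilde C_\alpha$, and let $f_\alpha\in\CC\{\tau\}$ be the restriction of the section $f$. Then
$$v_\alpha(f)=(Mn)_{i(\alpha)}+\ord f_\alpha,$$
and for our functions $f_\alpha(0)=0$ exactly when $\alpha\in K$. A section on $D\cup\widetilde C_K$ consists of a section on $D$ and an arbitrary choice of the non-constant terms along each $\widetilde C_\alpha$, $\alpha\in K$. So by Lemma \ref{lift}(b) the linear map
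$$H^0(X,\cL_n)\to H^0(D,\cL_n)\times(\tau\CC\{\tau\})^K,\qquad f\mapsto\big(f|_D,\ (f_\alpha-f_\alpha(0))_{\alpha\in K}\big)$$
is surjective. By Lemma \ref{lift}(a) and (\ref{disc}), the contribution equals
$$q^{Q(n)}t^{Mn}\,\mu(U_{n,K})\prod_{\alpha\in K}\frac{(1-q)t_\alpha}{1-qt_\alpha}.$$
Sum over $n$ using $(*)$, sum over $K$, and multiply by $\prod_\alpha(1-qt_\alpha)$. We obtain
$$(1-q)\Pg=\Phi\Big(Z_D\sum_{K\subset K_0}\ \prod_{\alpha\in K}q(1-q)u_{i(\alpha)}t_\alpha\prod_{\alpha\notin K}(1-qu_{i(\alpha)})(1-qt_\alpha)\Big).$$
By (\ref{e}) the sum over $K$ is $\prod_\alpha e(u_{i(\alpha)},t_\alpha)$, and Lemma \ref{tree} gives $Z_D$.
\end{proof}

\section{Combinatorics}

\subsection{The shift}

For $E\subset\{1,\ldots,s\}$ let $K_E=\{\alpha\mid i(\alpha)\in E\}$, and let $\Delta(E)$ count the pairs $(i,j)\in I_0$ with $i,j\in E$. We denote the indicator vector of $E$ by $\varepsilon$.

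\begin{lemma}
\label{shift}
For every $G\in R$,
$$t_{K_E}\,\Phi(G)=\Phi\Big(q^{\Delta(E)-|E|}\,u^{-A\varepsilon}\,G(q^{-\varepsilon_1}u_1,\ldots,q^{-\varepsilon_s}u_s)\Big).$$
\end{lemma}

\begin{proof}
It suffices to take $G=u^n$. Put $n'=n-A\varepsilon$ and $Y=\sum_{i\in E}E_i$. Then $W_{n'}=W_n+Y$, so $t^{Mn'}=t_{K_E}t^{Mn}$ and, by adjunction,
$$Q(n')-Q(n)=-W_n\circ Y-\frac12Y\circ(Y+\kappa)=\sum_{i\in E}n_i+|E|-\Delta(E).$$
This cancels the power of $q$ on the right hand side.
\end{proof}

\subsection{Gorsky's formula}

For $P\subset K_0$ put $p_i=|P\cap E_i|$ and $E(P)=\{i\mid p_i=0\}$. Let $\mathcal P$ be the set of those $P$ for which $p_i<k_i$ whenever $k_i>0$.

\begin{definition} (\cite{gor})
For $P\in\mathcal P$ let
\begin{multline*}
\widetilde H_P=\sum_E(-1)^{|K_E|}q^{\Delta(E)}u^{-A\varepsilon}\prod_{i\in E}(q-u_i)^{k_i-1}\prod_{i\in E(P)\setminus E}(1-qu_i)^{k_i-1}\\
\times\prod_{(i,j)\in I_0}e(q^{-\varepsilon_i}u_i,q^{-\varepsilon_j}u_j),
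\end{multline*}
where $E$ runs over the subsets of $\{i\in E(P)\mid k_i>0\}$. Define $H_P$ and its coefficients $d_P(n)$ by
$$H_P=\sum_{n\in\ZZ^s}d_P(n)u^n=\frac{\prod_{i\notin E(P)}(1-qu_i)^{k_i-p_i-1}(1-u_i)^{p_i-1}}{\prod_{i\in E(P)}(1-u_i)}\,\widetilde H_P.$$
\end{definition}

\begin{theorem}
\label{main}
For every embedded resolution, the polynomial $\Pg$ is given by
\begin{equation}
\label{formula}
\Pg=\sum_{P\in\mathcal P}(-q)^{|P|}\,t_P\sum_nd_P(n)\,q^{Q(n)}t^{Mn}.
\end{equation}
If all $k_i$ are positive, then the monomials $t_Pt^{Mn}$ are pairwise distinct and every $H_P$ is a Laurent polynomial, so the sum is finite.
\end{theorem}

\begin{proof}
Substituting $e(u,t)=(1-qu)-qt(1-u)$ into Theorem \ref{product}, we get $\Pg=\sum_{K\subset K_0}(-q)^{|K|}t_K\Phi(B_K)$, where
$$B_K=\prod_i(1-qu_i)^{k_i-|K\cap E_i|-1}(1-u_i)^{|K\cap E_i|-1}\prod_{(i,j)\in I_0}e(u_i,u_j).$$
Each $K$ is uniquely of the form $P\sqcup K_E$ with $P$ and $E$ as in the definition: $E$ consists of those $i$ for which $|K\cap E_i|=k_i>0$. Move $t_{K_E}$ inside $\Phi$ by Lemma \ref{shift}. This brings the factor $q^{\Delta(E)-|E|}u^{-A\varepsilon}$ and rescales the arguments of $e$. For $i\notin E$ the $i$-th factor of $B_K$ does not change. For $i\in E$ this factor, together with its share of the constant $(-q)^{|K_E|}q^{-|E|}$, becomes
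$$(-q)^{k_i}q^{-1}\,\frac{(1-u_i/q)^{k_i-1}}{1-u_i}=(-1)^{k_i}\,\frac{(q-u_i)^{k_i-1}}{1-u_i}.$$
Thus the term indexed by $K$ equals $(-q)^{|P|}t_P$ times the image under $\Phi$ of the summand of $H_P$ indexed by $E$. This proves (\ref{formula}).

Now let all $k_i$ be positive, and let $t^v=t_Pt^{Mn}$. Each $E_i$ meets a branch which is not in $P$, so
$$(Mn)_i=\min\{v_\alpha\mid i(\alpha)=i\}.$$
Hence $v$ determines $n$, and then $P$. It follows that $(-q)^{|P|}q^{Q(n)}d_P(n)$ is the coefficient of $\Pg$ at $t^v$. By Lemma \ref{poly}, only finitely many of these coefficients are non-zero.
\end{proof}

\begin{remark}
In \cite{gor} the inequality $p_i<k_i$ is required for every $i$, which presupposes that all $k_i$ are positive. In that case Theorem \ref{main} is Theorem 3 of \cite{gor} together with the finiteness given by Lemma 7 there. If some $k_i$ vanish, (\ref{formula}) still holds, but $H_P$ may be an infinite series (see Section 5.2).
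\end{remark}

\subsection{The algorithm}

Two further properties from \cite{gor} can be read off from the product formula. The first one makes the computation finite for an arbitrary resolution.

\begin{corollary}
\label{cor}
a) If $C_{r+1}$ is a further branch, then
$$\Pg^{\,C\cup C_{r+1}}(t_1,\ldots,t_r,1)=(1-q)\Pg^{\,C}(t_1,\ldots,t_r).$$

b) At $q=1$ one has $\Pg=\prod_\alpha(1-t_\alpha)\cdot\prod_i\big(1-\prod_\alpha t_\alpha^{m_{i(\alpha)i}}\big)^{k_i-\chi_i}$.
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{product} to both curves with the same resolution, and use $e(u,1)=1-q$. We may set $t_{r+1}=1$ term by term, since only finitely many $n$ contribute to a given power of $t_1$. For (b), note that at $q=1$ we have $e(a,b)=(1-a)(1-b)$, and $\Phi$ is the substitution $u_i\mapsto\prod_\alpha t_\alpha^{m_{i(\alpha)i}}$.
\end{proof}

By the formula of Eisenbud and Neumann (\cite{en}), the product over $i$ in (b) is the Alexander polynomial of the link if $r>1$, and the Alexander polynomial divided by $1-t$ if $r=1$.

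For any curve and any embedded resolution, $\Pg$ is now computed as follows.

\begin{enumerate}
\item For each $i$ with $k_i=0$, add to $C$ the image of a disc transversal to $E_i$ at a general point. The map $\pi$ resolves the enlarged curve.
\item Compute the Laurent polynomials $H_P$ of the enlarged curve, and form the finite sum (\ref{formula}).
\item For each added branch, set its variable equal to $1$ and divide by $1-q$.
\end{enumerate}

Alternatively, by Lemma \ref{poly}, one can expand the product in Theorem \ref{product} and keep only the terms of degree at most $l_\alpha$ in each $t_\alpha$.

\section{Examples}

\subsection{One divisor}

Let $C$ be a union of $k$ lines, resolved by one blow-up. Then $A=(-1)$, $Q(n)=n(n+1)/2$, and
$$H_\emptyset=\frac{(1-qu)^{k-1}-u(u-q)^{k-1}}{1-u},\qquad H_P=(1-qu)^{k-|P|-1}(1-u)^{|P|-1}$$
for $0<|P|<k$. For $k=1$ we get $\Pg=H_\emptyset=1$. For $k=2$ we get $H_\emptyset=1+u$ and $\Pg=1-qt_1-qt_2+qt_1t_2$.

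\subsection{The cusp}

The minimal resolution of $x^2=y^3$ has three components, and $E_3$ meets $E_1$, $E_2$ and the strict transform. Here $t^{Mn}=t^{2n_1+3n_2+6n_3}$ and $l_1=2$. So only $n=0$ and $n=(1,0,0)$ matter, and $Q(1,0,0)=1$. At $u_2=u_3=0$ the product in Theorem \ref{product} equals $(1-qt)/(1-u_1)$. Hence $\Pg\equiv(1-qt)(1+qt^2)$ modulo $t^3$, that is,
$$\Pg=1-qt+qt^2,\qquad P_g=1+qt^2+q^2t^3+q^3t^4+\ldots.$$
This agrees with (\ref{def}) for the semigroup generated by $2$ and $3$.

For this resolution $k_1=k_2=0$, and $H_\emptyset$ equals $(1-u_1)^{-1}(1-u_2)^{-1}$ at $u_3=0$. Thus the positivity of the $k_i$ cannot be omitted from the last assertion of Theorem \ref{main}.

\end{document}
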